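\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\OO}{\boldsymbol{O}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}

\begin{document}

\title[Heckoid groups of arbitrary genus]
{Epimorphisms onto Heckoid groups of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30, 57K10, 20F05}

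\begin{abstract}
Let $G$ be a freely indecomposable one-relator group of rank $g\ge 2$
whose relator is an $n$-th power with $n\ge 6$, viewed as a quotient of the
fundamental group of a handlebody of genus $g$.
We prove that the simple loops on the boundary which are trivial in $G$ are exactly
the images of the meridians under products of $n$-th powers of Dehn twists
along loops representing the root of the relator.
This classifies the meridian-preserving epimorphisms from $g$-bridge link groups onto $G$,
and it answers the analogue for Heckoid orbifolds of a question of Minsky.
In the acylindrical case we also determine the homotopy motion group and,
for $n\ge 70$, the pairs of homotopic simple loops.
No bound depends on the genus or on the relator.
\end{abstract}
\maketitle

\section{Introduction}

The Heckoid groups of Riley \cite{Riley} are Kleinian groups with torsion
attached to $2$-bridge links.
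Together with the hyperbolic $2$-bridge link groups, they exhaust the non-free
Kleinian groups generated by two non-commuting parabolic transformations,
as announced by Agol and proved in \cite{AOPSY}.
An even Heckoid group is obtained from the one-relator presentation of a
$2$-bridge link group by raising the relator to a power $n\ge 2$.
Following the construction of \cite{ORS} for link groups,
Lee and Sakuma \cite{LS1} found a group of symmetries of the Farey tessellation
which preserves the conjugacy class in the Heckoid group
of every simple loop on the bridge sphere, and obtained from it epimorphisms
from $2$-bridge link groups onto Heckoid groups.
In the even case they proved that this group accounts for all
null-homotopic simple loops \cite{LS2},
and they went on to study homotopic pairs of simple loops \cite{LS3}.

Behind this work lies a problem which makes sense in every genus.
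Minsky \cite[Question 5.4]{Gordon} asked when the null-homotopic simple loops
on a Heegaard surface form the orbit of the meridians under the group generated by
the homotopically trivial homeomorphisms of the two sides.
The version for $2$-bridge links was settled in \cite{LS0}.
For higher genus, Ohshika and Sakuma \cite{OS} obtained partial results
when the Hempel distance is large, and Koda and Sakuma \cite{KS} related the
problem to the homotopy motion group of the surface.
The arguments of \cite{LS0,LS2,LS3} describe simple loops by continued fractions,
and so they are confined to the $4$-times punctured sphere.

In this paper we treat even Heckoid orbifolds of arbitrary genus, that is,
handlebodies with a singular $2$-handle of index $n$ attached.
For $n\ge 6$, and with no assumption on distance, we
(i) determine the null-homotopic and the torsion simple loops
(Main Theorem \ref{thm:main}),
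(ii) classify the corresponding epimorphisms from $3$-manifold groups and from
link groups of any bridge number (Theorems \ref{thm:heegaard} and \ref{thm:bridge}), and
(iii) in the acylindrical case, determine the homotopy motion group and,
if $n\ge 70$, the homotopic pairs of simple loops
(Theorems \ref{thm:motion} and \ref{thm:homotopy}).
In (i) and (ii) the target need not be an orbifold group:
it may be any non-cyclic freely indecomposable one-relator group
with torsion of order at least $6$.

We use the minimal disk systems of Whitehead \cite{Whitehead} and
Zieschang \cite{Zieschang} in place of continued fractions.
The main observation is that, in a minimal diagram, two strands
which read the same word stay at a constant distance from each other
(Lemma \ref{lem:parallel}).
It follows that a simple loop can read a high power of a word,
not lying in a proper free factor, only by spiralling around
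a simple loop which represents that word (Proposition \ref{prop:spiral}).
Newman's spelling theorem \cite{Newman} provides such a power,
and unwinding the spiral simplifies the diagram.

Section \ref{sec:results} contains the precise statements.
Section \ref{sec:minimal} concerns minimal diagrams, and
Section \ref{sec:spiral} constructs the spiral.
The results (i) and (ii) are proved in Section \ref{sec:proofs},
and the two parts of (iii) in Sections \ref{sec:motion} and \ref{sec:homotopy}.

\section{Main results}
\label{sec:results}

Let $V$ be an oriented handlebody of genus $g\ge 2$, and put
$\Sigma=\partial V$ and $F=\pi_1(V)$.
Loops are unoriented unless an orientation is specified.
A {\it system} is a finite union of mutually disjoint essential simple loops in $\Sigma$;
parallel components are allowed.
A {\it meridian} of $V$ is an essential simple loop in $\Sigma$ which bounds a disk in $V$,
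or equivalently, by Dehn's lemma, which is trivial in $F$.
We write $T_c$ for the Dehn twist along a simple loop $c$.

\begin{convention}
\label{conv}
Throughout the paper, $w$ denotes an element of $F$ which is not a proper power
and does not lie in a proper free factor.
\end{convention}

For an integer $n\ge 2$, put
\[
G(w;n)=F/\llangle w^n\rrangle ,
\]
and let $\pi:F\to G(w;n)$ be the projection.
Every finitely generated one-relator group with torsion
which is freely indecomposable and not cyclic has this form.

\begin{definition}
Let $\CC(w)$ be the set of isotopy classes of simple loops in $\Sigma$
which represent the conjugacy class of $w^{\pm1}$ in $F$.
Let $\Gamma(w;n)$ be the subgroup of the mapping class group of $\Sigma$
generated by the elements $T_c^n$ with $c\in\CC(w)$.
For $c\in\CC(w)$, the {\it Heckoid orbifold} $\OO(c;n)$ is obtained from $V$
by attaching $D^2(n)\times[0,1]$ along $c$ as a $2$-handle,
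where $D^2(n)$ is a disk with one cone point of index $n$.
\end{definition}

The orbifold fundamental group of $\OO(c;n)$ is $G(w;n)$.
If $V$ is the exterior of the upper tangle of a $2$-bridge link of non-integral slope $r$,
and $c$ is the loop of slope $r$, then $\OO(c;n)$ is the even Heckoid orbifold of \cite{LS1}.
The set $\CC(w)$ may be empty, and then $\Gamma(w;n)$ is trivial.

\begin{maintheorem}
\label{thm:main}
Let $n\ge 6$, and let $s$ be a system.
\begin{enumerate}
\item All components of $s$ are trivial in $G(w;n)$ if and only if
$\gamma(s)$ consists of meridians for some $\gamma\in\Gamma(w;n)$.
\item All components of $s$ have finite order in $G(w;n)$ if and only if
$\gamma(s)$ consists of meridians and members of $\CC(w)$ for some $\gamma\in\Gamma(w;n)$.
\end{enumerate}
\end{maintheorem}

For a system $s$, let $V[s]$ be the manifold obtained from $V$ by attaching
$2$-handles along $s$ and capping off the boundary spheres.
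Every compact orientable $3$-manifold without boundary spheres arises in this way,
for instance from a Heegaard splitting if it is closed.

\begin{theorem}
\label{thm:heegaard}
Let $n\ge 6$, and let $s$ be a system.
\begin{enumerate}
\item The projection $\pi$ induces an epimorphism $\pi_1(V[s])\to G(w;n)$
if and only if $s=\gamma(s_0)$ for some $\gamma\in\Gamma(w;n)$
and some system $s_0$ of meridians.
\item Suppose $g=2$. Then every epimorphism $\pi_1(V[s])\to G(w;n)$
is of the form in {\rm(1)}, after $s$ is replaced by its image under
a homeomorphism of $V$.
\end{enumerate}
\end{theorem}

Thus, for $n\ge6$, we obtain all epimorphisms onto these two-generator groups
from the groups of tunnel number one links and of closed $3$-manifolds of
Heegaard genus two.

Now let $V$ be the exterior of a trivial tangle $(B^3,t)$ with $g$ strings,
and let $S=V\cap\partial B^3$, a sphere with $2g$ holes.
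Let $\Gamma_S(w;n)$ be the group generated by the $T_c^n$ for which
$c\in\CC(w)$ lies in $S$. We regard its elements also as
homeomorphisms of $\partial(B^3,t)$.

\begin{theorem}
\label{thm:bridge}
Let $n\ge 6$, and let $(S^3,K)=(B^3,t)\cup(B',t')$ be a $g$-bridge decomposition of a link.
Then $\pi$ induces an epimorphism $\pi_1(S^3-K)\to G(w;n)$ if and only if
some $\gamma\in\Gamma_S(w;n)$ extends to a homeomorphism $(B^3,t)\to(B',t')$.
\end{theorem}

For $g=2$ and a $2$-bridge relator $w$, this is the even case of
\cite[Theorem 2.3]{LS1} together with its converse \cite{LS2}.

We next put the main theorem in the form proposed by Minsky.
Let $\Gamma_V$ be the group of mapping classes of $\Sigma$,
possibly reversing the orientation,
which extend to homeomorphisms of $V$ homotopic to the identity.
For $c\in\CC(w)$, put
\[
\hat\Gamma(c;n)=\langle\, \Gamma_V,\ T_c^n\,\rangle .
\]
This is the counterpart of the group $\Gamma(r;n)$ of \cite{LS1}.
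By Convention \ref{conv}, $\Sigma-c$ is incompressible in $V$.
The pair $(V,c)$ is {\it acylindrical} if every $\pi_1$-injective map
of an annulus into $V$ with boundary in $\Sigma-c$ is homotopic,
relative to the boundary, into $\Sigma$.
Let $\rho:\pi_1(\Sigma)\to G(w;n)$ be the natural epimorphism.
In analogy with \cite{KS}, the {\it homotopy motion group} of $\Sigma$ in $\OO(c;n)$
is the group of mapping classes $\varphi$ of $\Sigma$, of either orientation,
such that $\rho\circ\varphi_*$ is conjugate to $\rho$.

\begin{theorem}
\label{thm:motion}
Suppose that $(V,c)$ is acylindrical and $n\ge 6$.
Then the essential simple loops in $\Sigma$ which are null-homotopic in $\OO(c;n)$
form the $\hat\Gamma(c;n)$-orbit of the set of meridians.
Moreover, $\hat\Gamma(c;n)$ is the whole homotopy motion group of $\Sigma$ in $\OO(c;n)$.
\end{theorem}

\begin{theorem}
\label{thm:homotopy}
Suppose that $(V,c)$ is acylindrical and $n\ge 70$.
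Then two essential simple loops $s$ and $s'$ in $\Sigma$ are homotopic in $\OO(c;n)$
if and only if $\gamma(s)$ and $\gamma'(s')$ are homotopic in $V$
for some $\gamma,\gamma'\in\hat\Gamma(c;n)$.
\end{theorem}

\begin{remark}
We do not claim that the bounds $6$ and $70$ are sharp.
For $2$-bridge spheres, \cite{LS2} covers all integers $n\ge2$,
whereas our proof does not reach $2\le n\le5$.
We do not treat odd Heckoid groups, nor Minsky's original question for manifolds.
\end{remark}

\section{Minimal diagrams}
\label{sec:minimal}

A {\it disk system} $\DD$ is a union of $g$ disjoint properly embedded disks
which cuts $V$ into a ball. It determines a dual basis of $F$.
An oriented loop transverse to $\DD$ reads a cyclic word in this basis,
with one letter for each crossing.
For a system $s$, let $\|s\|$ be the minimum of $|s\cap\DD|$ over all
disk systems transverse to $s$.

In this section and the next, we fix a system $s$ and a disk system $\DD$
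which is {\it minimal} for it, that is, $|s\cap\DD|=\|s\|$.
Let $P$ be the sphere with $2g$ boundary circles obtained by cutting $\Sigma$
along $\partial\DD$. For a boundary circle $e$ of $P$, let $\bar e$ be the circle
to which it is glued in $\Sigma$, and put $N(e)=|s\cap e|=N(\bar e)$.
If a simple loop $\kappa$ in $P$ separates $e$ from $\bar e$, then it bounds a disk
which can replace the disk of $\DD$ corresponding to $e$. Hence
\begin{equation}
\label{eq:min}
|s\cap\kappa|\ge N(e)\qquad\text{whenever $\kappa$ separates $e$ from $\bar e$.}
\end{equation}
The following consequence is classical \cite{Whitehead,Zieschang}.

\begin{lemma}
\label{lem:wave}
No arc of $s\cap P$ has both ends on the same boundary circle.
Thus each component of $s$ reads a cyclically reduced word.
\end{lemma}

\begin{proof}
If an arc $\alpha$ has both ends on $e$, then the frontier of a regular neighborhood
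of $e\cup\alpha$ consists of two loops which together meet $s$ in $N(e)-2$ points.
One of them separates $e$ from $\bar e$, contrary to \eqref{eq:min}.
\end{proof}

Let $J$ be a closed interval in a boundary circle $e$ whose ends are distinct points of $s$.
Its {\it length} is $|s\cap J|-1$, and $J$ is {\it short} if its length is at most $N(e)/2$.
The {\it distance} between two distinct points of $s\cap e$ is
the length of a short interval joining them.
We use the same terms for intervals and points in $\partial\DD$.

\begin{lemma}
\label{lem:parallel}
Suppose that two distinct arcs of $s\cap P$ both join $e$ to $f$,
and let $R$ be one of the two regions into which they cut $P$.
If $R\cap e$ is short, then $R\cap f$ is short and has the same length.
\end{lemma}

\begin{proof}
Let $R'$ be the other region. Let $x,y,x',y'$ be the lengths of
$R\cap e$, $R\cap f$, $R'\cap e$, $R'\cap f$, so that $x+x'=N(e)$ and $y+y'=N(f)$.
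By a {\it hole} of a region we mean a boundary circle of $P$, other than $e$ and $f$,
which lies in it.

The loop surrounding $e\cup R$, and passing just in front of $R\cap f$,
meets $s$ in $(x'-1)+(y+1)$ points.
It separates $e$ and the holes of $R$ from $f$ and the holes of $R'$.
The loop running just inside the four sides of $R$ meets $s$ in $x+y-2$ points,
and it separates the holes of $R$ from all other boundary circles.
So \eqref{eq:min} gives the following.
\begin{enumerate}
\item[(a)] If $\bar e$ is not a hole of $R$, then $y\ge x$.
\item[(b)] If $\bar e$ is a hole of $R$, then $x+y\ge N(e)+2$.
\end{enumerate}
The same holds with $e$ and $f$ interchanged, and with $R'$ in place of $R$.

If $f=\bar e$, then (a) gives $x=y$, and we are done because $N(e)=N(f)$.
Otherwise $\bar e$ and $\bar f$ are holes. If they lay in different regions,
then (b) would give $x+y+x'+y'\ge N(e)+N(f)+4$, which is false.
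If both lay in $R$, then $x'=y'$ by (a), and $x\ge y'+2=x'+2$ by (b),
so $R\cap e$ would not be short. Hence both lie in $R'$.
Then $x=y$ by (a), and $y'\ge x+2=y+2$ by (b).
\end{proof}

\section{Periodic words and spirals}
\label{sec:spiral}

After conjugation, we regard $w$ as a cyclically reduced word in the basis dual to $\DD$.
Let $\ell\ge2$ be its length, and let $w^\infty$ be the bi-infinite word with period $w$.
The {\it Whitehead graph} of $w$ has the boundary circles of $P$ as vertices.
For each pair of cyclically consecutive letters of $w$, it has an edge joining the
two circles between which a path must pass in order to read these letters.
Convention \ref{conv} has two standard consequences.
\begin{enumerate}
\item[(W1)] The Whitehead graph of $w$ is connected (see \cite{Stallings}).
\item[(W2)] Two equal subwords of $w^\infty$ of length at least $\ell$
start at positions congruent modulo $\ell$, and no subword of $w^\infty$
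of length at least $\ell$ is the inverse of another.
\end{enumerate}
Here (W2) holds because $w$ is neither a proper power nor conjugate to $w^{-1}$.

A {\it run of $m$ periods} is a path along an oriented component of $s$
which crosses $\DD$ exactly $m\ell+1$ times and reads a subword of $w^\infty$.
The path may go around the component more than once.

\begin{proposition}
\label{prop:spiral}
Suppose that a component of $s$ which is not in $\CC(w)$ has a run of $m\ge5$ periods.
Then there are an annulus $A\subset\Sigma$ and integers $d\ge1$ and $L\ge(m-2)\ell+1$
with the following properties.
\begin{enumerate}
\item The core of $A$ belongs to $\CC(w)$, and $\DD\cap A$ consists of $\ell$ spanning arcs.
\item $s\cap A$ consists of $d$ parallel spanning arcs, one of which is a part of the run.
Each of them crosses $\DD$ exactly $L$ times, always in the same direction around $A$.
\end{enumerate}
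\end{proposition}

\begin{proof}
Let $p_0,\dots,p_{m\ell}$ be the successive crossing points of the run.
Let $\alpha_k$ be the arc of $s\cap P$ from $p_k$ to $p_{k+1}$,
and suppose that it goes from the circle $e_k$ to the circle $f_k$.
These circles depend only on $k$ modulo $\ell$.
We have $p_k\ne p_{k+\ell}$, since otherwise a power of the component would represent $w$,
and the component would be in $\CC(w)$.

Let $J_0$ be a short interval joining $p_0$ to $p_\ell$, and let $d$ be its length.
Applying Lemma \ref{lem:parallel} repeatedly, we obtain short intervals
$J_k\subset\partial\DD$ of length $d$ joining $p_k$ to $p_{k+\ell}$,
for $0\le k\le(m-1)\ell$. For $k<(m-1)\ell$ we also obtain a region $R_k$ of $P$
whose sides are $J_k$, $\alpha_k$, $J_{k+1}$ and $\alpha_{k+\ell}$.
We may assume that all the $R_k$ lie to the left of $\alpha_k$,
and hence to the right of $\alpha_{k+\ell}$.

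\medskip
{\it Step 1. No $R_k$ has a hole.}
Let $e$ be a hole of $R_k$, and let $f$ be adjacent to $e$ in the Whitehead graph.
Choose $0\le j<\ell$ with $\{e_j,f_j\}=\{e,f\}$.
The arcs $\alpha_j$ and $\alpha_{j+\ell}$ have an end on $e$,
so they lie in $R_k$ and differ from $\alpha_k$ and $\alpha_{k+\ell}$.
Their ends on $f$ are at distance $d$.
If $f$ were $e_k$ or $f_k$, these ends would lie in the interior of $J_k$ or of $J_{k+1}$,
and their distance would be less than $d$.
So $f$ is again a hole of $R_k$.
Since $e_k$ is not a hole of $R_k$, (W1) shows that there are no holes.

By Lemma \ref{lem:wave}, it follows that $R_k$ is a rectangle
in which $s$ consists of $d+1$ parallel arcs from $J_k$ to $J_{k+1}$, including two sides.
We call the direction of increasing $k$ the {\it forward} direction.
Put $h=\lfloor \ell/2\rfloor$ and
\[
I=\{h,h+1,\dots,(m-1)\ell-h\},\qquad L=|I|\ge(m-2)\ell+1 .
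\]

\medskip
{\it Step 2. If $k,k'\in I$ and $J_k\cap J_{k'}\ne\emptyset$, then $k\equiv k'\pmod\ell$
and the two forward directions agree.}
The two intervals share a point $q$ of $s$. Follow $s$ from $q$ for $h$ crossings
in each direction. This path stays in $R_{k-h}\cup\dots\cup R_{k+h-1}$,
so in the forward direction it reads the $2h+1\ge\ell$ letters of the run centered at $p_k$.
The same is true for $k'$. The claim now follows from (W2).

\medskip
{\it Step 3. For each $i$, the intervals $J_k$ with $k\in I$ and $k\equiv i\pmod\ell$
are laid end to end in an embedded arc.}
The intervals $J_k$ and $J_{k+\ell}$ leave $p_{k+\ell}$ on opposite sides of $s$.
So it suffices to show that these intervals do not cover the circle $e_i$.
If they did, every component of $P-s$ adjacent to $e_i$ would be a rectangle
reaching $f_i$. The closures of these rectangles would form an annulus
bounded by $e_i$ and $f_i$, and this annulus would be all of $P$.
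This is impossible since $g\ge2$.

\medskip
Let $A_0$ be the union in $\Sigma$ of the $R_k$ with $k,k+1\in I$.
If two of these rectangles meet outside $\partial\DD$, they share an arc of $s\cap P$.
By Steps 2 and 3, they are then $R_k$ and $R_{k+\ell}$ for some $k$,
and they meet along $\alpha_{k+\ell}$.
Thus $A_0$ is a long rectangle whose left side is glued to its right side
with a shift by $\ell$, and with no other identification.
It is an embedded annulus, which meets $\DD$ in the $\ell$ arcs of Step 3,
and its core reads $w$.

Push $A_0$ slightly to the left, and lengthen it slightly at both ends
of the long rectangle. The resulting annulus $A$ meets $s$ in the $d$ strands
which run through the half-open intervals $J_k-\{p_k\}$, $k\in I$.
These half-open intervals are mutually disjoint, so the strands are
disjoint spanning arcs as in (2).
The leftmost one passes through the points $p_{k+\ell}$ and is a part of the run.
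\end{proof}

\begin{corollary}
\label{cor:unwind}
In Proposition \ref{prop:spiral}, let $c$ be the core of $A$.
If $L>n\ell/2$, then $\|T_c^{\epsilon n}(s)\|<\|s\|$ for some $\epsilon\in\{\pm1\}$.
\end{corollary}

\begin{proof}
Twist $A$ exactly $n$ times against the spiral, and straighten the $d$ arcs
relative to $\partial A$. Each of them now crosses $\DD$ exactly $|L-n\ell|<L$ times.
Nothing has changed outside $A$.
\end{proof}

\section{Proofs of Main Theorem \ref{thm:main} and Theorems \ref{thm:heegaard} and \ref{thm:bridge}}
\label{sec:proofs}

We use the following form of Newman's spelling theorem
(\cite{Newman}, \cite[Theorem IV.5.5]{LyndonSchupp}).

\begin{theorem}
\label{thm:newman}
Let $w$ be a cyclically reduced word of length $\ell$ involving all the generators,
and let $n\ge2$. Then every nonempty reduced word which is trivial in
$F/\llangle w^n\rrangle$ contains a subword of a cyclic permutation of $w^{\pm n}$
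of length greater than $(n-1)\ell$.
\end{theorem}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
For $c\in\CC(w)$, the map $T_c^n$ changes a based loop by inserting conjugates of $c^{\pm n}$.
Hence $\Gamma(w;n)$ preserves $\rho$ up to conjugation, which proves the two if parts.

Suppose that all components of $s$ have finite order in $G(w;n)$.
Replace $s$ by a system in its $\Gamma(w;n)$-orbit for which $\|s\|$ is least,
and take a minimal disk system.
Assume that some component is neither a meridian nor a member of $\CC(w)$.
By Lemma \ref{lem:wave}, it reads a nonempty cyclically reduced word $u$.
Some power $u^j$ with $j\ge1$ is trivial in $G(w;n)$.
By Theorem \ref{thm:newman}, the component, suitably oriented,
has a run of $n-1\ge5$ periods. Proposition \ref{prop:spiral} gives an annulus with
\[
L\ge(n-3)\ell+1>n\ell/2 ,
\]
since $n\ge6$. Corollary \ref{cor:unwind} now contradicts the choice of $s$.
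This proves (2). Since $w$ is nontrivial in $G(w;n)$ by Theorem \ref{thm:newman},
(1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heegaard}]
Since $\pi_1(V[s])=F/\llangle s\rrangle$, (1) restates Main Theorem \ref{thm:main}(1).
For (2), let $\psi:F\to G(w;n)$ be the composition of $F\to\pi_1(V[s])$
with a given epimorphism.
Pride \cite{Pride} proved that $\langle a,b\mid w^n\rangle$, with $n\ge2$ and
$w$ neither primitive nor a proper power, has only one Nielsen class of generating pairs.
Hence $\psi=\pi\circ\theta$ for an automorphism $\theta$ of $F$.
Realize $\theta$ by a homeomorphism $f$ of $V$.
Then $f$ extends to a homeomorphism $V[s]\to V[f(s)]$, which carries
the given epimorphism to the one induced by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Let $s\subset S$ be the boundary of $g$ disjoint disks in $B'-t'$,
each cutting off one string. Then $\pi_1(S^3-K)=F/\llangle s\rrangle$.
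If $\gamma\in\Gamma_S(w;n)$ extends as stated, then $\gamma^{-1}(s)$ consists of
meridians of $V$, so $s$ is trivial in $G(w;n)$.

Conversely, suppose that $s$ is trivial in $G(w;n)$.
Let $\mu_1,\dots,\mu_g$ be the cores of the annuli of $\Sigma-S$.
There is a disk system $\DD_0$ which meets each $\mu_i$ exactly once.
Choose an integer $r>|s\cap\DD_0|$, and let $\mu$ consist of $r$ parallel copies of each $\mu_i$.
Choose $\gamma\in\Gamma_S(w;n)$ so that $\|\gamma^{-1}(s)\cup\mu\|$ is least.
This number is less than $r(g+1)$.
Let $\DD$ be minimal for $\gamma^{-1}(s)\cup\mu$.
Every component of $\mu$ meets $\DD$. So, for each $i$,
some copy $\mu_i'$ of $\mu_i$ meets $\DD$ exactly once.

If a component of $\gamma^{-1}(s)$ is not a meridian of $V$, then,
as in the proof of Main Theorem \ref{thm:main},
we get an annulus $A$ for the system $\gamma^{-1}(s)\cup\mu$ with $L>n\ell/2$.
Since $L>1$, the loops $\mu_i'$ miss $A$. Hence the core of $A$ is isotopic into $S$,
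and Corollary \ref{cor:unwind} contradicts the choice of $\gamma$.

Thus the components of $\gamma^{-1}(s)$ bound disjoint disks in $B^3-t$.
Each of these disks cuts off a ball containing one string of $t$,
and this string is unknotted in the ball because $F$ is free.
So $\gamma$ extends over the disks, over these balls, and over the remaining ball.
\end{proof}

\section{Homotopy motions in acylindrical Heckoid orbifolds}
\label{sec:motion}

From now on we assume that $c\in\CC(w)$ and that $(V,c)$ is acylindrical.
Let $\tilde V$ be the universal cover of $V$.
By a {\it face} we mean a component of the preimage of $\Sigma-c$ in $\partial\tilde V$.
Faces are simply connected, because $\Sigma-c$ is incompressible.

We need two results of Johannson \cite{Johannson} (see also \cite{CM}),
applied to $V$ with an annular neighborhood of $c$ as its pared locus.
A homotopy equivalence of pared manifolds with incompressible free boundary,
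one of which is acylindrical, is homotopic to a homeomorphism of pairs.
Also, the homeomorphisms of an acylindrical pared manifold
induce a finite group of outer automorphisms.

\begin{lemma}
\label{lem:acyl}
\begin{enumerate}
\item $\CC(w)$ is the $\Gamma_V$-orbit of $c$.
\item Two disjoint members of $\CC(w)$ are isotopic.
\item At most one face is adjacent to two given distinct lifts of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $c'\in\CC(w)$, the identity of $V$ is homotopic to a homotopy equivalence
of pairs $(V,c)\to(V,c')$, and hence to a homeomorphism of pairs.

(2) By (1), we may assume that one of the loops is $c$.
Apply acylindricity to a homotopy from the other loop to a parallel copy of $c$.

(3) A face adjacent to both lifts is invariant under the free group of rank two
generated by their stabilizers. This group contains an element which is not peripheral
in the face. A second face invariant under this element would give an annulus
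with boundary in $\Sigma-c$ which is not homotopic into $\Sigma$ relative to its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motion}]
The generators of $\hat\Gamma(c;n)$ belong to the homotopy motion group, and
$\Gamma(w;n)\subset\hat\Gamma(c;n)$ by Lemma \ref{lem:acyl}(1).
So the first assertion follows from Main Theorem \ref{thm:main}(1).

Let $\varphi$ belong to the homotopy motion group, and let $\DD$ be a disk system.
The system $\varphi(\partial\DD)$ is trivial in $G(w;n)$.
Hence $\gamma\varphi(\partial\DD)$ consists of meridians for some $\gamma\in\Gamma(w;n)$,
and so $\gamma\varphi$ extends to a homeomorphism $f$ of $V$.
The automorphism $f_*$ of $F$ preserves $\llangle w^n\rrangle$ and induces
an inner automorphism of $G(w;n)$.
By a theorem of Magnus \cite[Proposition II.5.8]{LyndonSchupp},
elements of $F$ with the same normal closure are conjugate up to inversion.
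Thus $f(c)\in\CC(w)$. By Lemma \ref{lem:acyl}(1), the outer class of $f_*$
is induced by a homeomorphism of $(V,c)$, so it has finite order.
It acts trivially on $H_1(F;\ZZ/n\ZZ)=H_1(G(w;n);\ZZ/n\ZZ)$.
The kernel of $\mathrm{Out}(F)\to GL(g,\ZZ/n\ZZ)$ is torsion-free for $n\ge3$,
by \cite{BT} and Minkowski's lemma. Hence $f_*$ is inner.
Therefore $\gamma\varphi\in\Gamma_V$, and $\varphi\in\hat\Gamma(c;n)$.
\end{proof}

\section{Homotopic simple loops}
\label{sec:homotopy}

As in \cite{LS3}, we compare two homotopic loops through an annular diagram.
The two loops need not have a common minimal disk system,
so we first show that the length of a run hardly depends on the basis.

Let $\Ax$ be the set of conjugates of the subgroup $\langle w\rangle$.
Each $a\in\Ax$ stabilizes exactly one lift of $c$ to $\partial\tilde V$,
and it has an axis in the Cayley tree $X$ of any basis of $F$.
We measure lengths in $X$ in {\it periods}, one period being the translation length of $w$.
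By (W2), the axes of distinct members of $\Ax$ share less than one period.
Let $\lambda=(\xi,\eta)$ be a pair of distinct points of $\partial F$, neither fixed by $a$.
We denote by $o_X(\lambda,a)$ the length of the intersection of the axis of $a$
with the line joining $\xi$ to $\eta$, and call it their {\it overlap}.
If $\lambda$ is the pair of ends of the axis of $z\in F$, we write $o_X(z,a)$.

Fix a basis in which the cyclic length $\ell_0$ of $w$ is least.
Let $X_0$ be its Cayley tree, and write $o=o_{X_0}$.
In this basis the Whitehead graph of $w$ has no cut vertex \cite{Stallings}.
The next lemma is an application of Whitehead's cut vertex argument.
Related bounds on twisting appear in \cite{CP} and \cite{MS}.

\begin{lemma}
\label{lem:overlap}
For every Cayley tree $X$, we have $|o_X(\lambda,a)-o(\lambda,a)|\le3$.
\end{lemma}

\begin{proof}
We may assume $a=\langle w\rangle$. For an edge $E$ of the axis of $w$ in $X$,
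let $Z=Z_E\subset\partial F$ be the set of ends on the attracting side of $E$,
and let $Z^c$ be its complement.
For every $y\in F$, one of $yZ$ and $yZ^c$ is disjoint from one of $Z$ and $Z^c$.

Call an edge of $X_0$ {\it mixed} for $Z$ if each of its two sides contains
ends from both $Z$ and $Z^c$. Since $Z$ is open and closed,
the mixed edges form a finite subtree, possibly empty.
We claim that it does not contain $\ell_0+1$ consecutive edges of the axis of $w$.
Suppose that it does. Let $v$ be a leaf of the subtree, and let $e$ be its mixed edge.
The ends beyond any other edge at $v$ lie entirely in $Z$ or entirely in $Z^c$,
and both cases occur.
The Whitehead graph is connected and has no cut vertex.
So some translate of the axis passes through $v$ along two edges different from $e$,
one leading into $Z$ and the other into $Z^c$.
Every turn of the axis occurs, up to translation, among the $\ell_0+1$ edges.
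Hence these two edges are both mixed for some translate $yZ$.
Then each of $yZ$ and $yZ^c$ meets both $Z$ and $Z^c$, a contradiction.

Let $x(\xi)\in[-\infty,\infty]$ be the position, in periods,
of the projection of $\xi$ to the axis of $w$ in $X_0$.
Put $b=\min x(Z)$. All edges of the axis between $b$ and $\max x(Z^c)$ are mixed
if the latter is the larger. So the claim gives
\[
x\ge b\ \text{ on } Z,\qquad x\le b+1\ \text{ on } Z^c .
\]
Let $j\ge0$ be an integer. If $o_X(\lambda,a)>j$, we can choose $E$ so that
one point of $\lambda$ lies in $Z^c$ and the other in $w^jZ$.
Then $o(\lambda,a)\ge j-1$. If $o_X(\lambda,a)\le j$, we can choose $E$ so that
both points lie in $Z\cap w^{j+1}Z^c$. Then $o(\lambda,a)\le j+2$.
\end{proof}

For an oriented simple loop $s$ which is nontrivial in $F$,
we denote by $z\in F$ an element which it represents, and by $\tilde s$
the corresponding $z$-invariant lift to $\partial\tilde V$.

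\begin{lemma}
\label{lem:normal}
Every simple loop of infinite order in $G(w;n)$ has an image $s$ under $\hat\Gamma(c;n)$
of one of the following types.
\begin{enumerate}
\item[(I)] $o(z,a)<24$ for all $a\in\Ax$.
\item[(II)] $s$ meets $c$ transversely and $s\cap c\neq\emptyset$,
and $\tilde s$ crosses each lift of $c$ at most once.
If $\tilde s$ crosses the lift stabilized by $a$, then $15\le o(z,a)\le n/2+6$,
and otherwise $o(z,a)\le8$. The axis of $z$ in $X_0$ passes along the axes
of the crossed lifts in the order in which they are crossed.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ in the $\Gamma(w;n)$-orbit with $\|s\|$ least.
Let $\DD$ be a minimal disk system and $X$ the corresponding tree.
Put $\tau=\max_a o_X(z,a)$, which is finite as $z$ is not conjugate into $\langle w\rangle$.
If $\tau<21$, then $s$ is of type (I) by Lemma \ref{lem:overlap}.

Suppose $\tau\ge21$. Apply Proposition \ref{prop:spiral} to a run of
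$\lceil\tau\rceil-1$ periods. We obtain an annulus $A_1$ with core $c_1$
and with $L>(\tau-3)\ell$. Corollary \ref{cor:unwind} and the choice of $s$
give $\tau<n/2+3$.
The crossings of $\tilde s$ with the lifts of $A_1$ give segments of the axis of $z$
with disjoint interiors, each lying along the corresponding axis for more than $\tau-3$ periods.
Since $2(\tau-3)>\tau$, no lift of $c_1$ is crossed twice.
For a crossed lift, Lemma \ref{lem:overlap} gives $15\le o(z,a)\le n/2+6$.

In $X$, the axes of the crossed lifts occur in the order of crossing.
Let $a$ and $a'$ stabilize two of these lifts, let $\xi$ be the initial end of the axis of $z$,
and let $\zeta$ be an end of the axis of $a'$.
In either tree, the overlap of $(\xi,\zeta)$ with $a$ is less than $1$
if $a'$ comes before $a$, and is at least $14$ otherwise.
By Lemma \ref{lem:overlap}, the order is the same in $X_0$.

Now suppose $o_X(z,a)>5$. The corresponding run of $5$ periods gives
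an annulus $A_2$ with core $c_2$. The line $\tilde s$ crosses the lift of $c_2$
stabilized by $a$. All such crossings have the same sign, because the sign is
determined by the direction in which the axis of $z$ runs along that of $a$.

We claim that $c_2$ is isotopic to $c_1$.
For each of the two runs, in the notation of Proposition \ref{prop:spiral},
put $I'=\{k\in I\mid k+\ell\in I\}$.
The rectangles $R_k$ with $k,k+1\in I'$ are at least $2\ell$ in number,
and they form a subannulus of $A_0$ containing a core.
If these two subannuli are disjoint, the claim follows from Lemma \ref{lem:acyl}(2).
Otherwise they share a point $q$ of $s\cap\DD$, and the two forward directions at $q$
agree, as in Step 2. Follow $s$ forward from $q$ for $\ell$ crossings,
and return to $q$ along a short interval of $\partial\DD$.
For either run this interval has length $d$, which is less than half of
the circle by Step 3, so it is unique.
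The resulting loop goes once around each of the two annuli. This proves the claim.

Hence $\tilde s$ has nonzero algebraic intersection number with the lift of $c_1$
stabilized by $a$. So, for a lift which is not crossed,
we have $o_X(z,a)\le5$ and $o(z,a)\le8$.
Finally, carry $c_1$ to $c$ by an element of $\Gamma_V$.
This does not change the conjugacy class of $z$.
\end{proof}

Assume $n\ge70$ from now on. Let $s$ be of type (II).
Take the base point on $c$, so that $c$ represents $w$.
Cutting $s$ at its $d$ points on $c$, and joining these points
to the base point along $c$, we write $z=y_1\cdots y_d$. For $k\in(n\ZZ)^d$, put
\[
z(k)=y_1w^{k_1}\cdots y_dw^{k_d}.
\]
This is equal to $z$ in $G(w;n)$. Let $w_j$ be the conjugate of $w$ by
$y_1w^{k_1}\cdots y_j$. The subgroups $\langle w_j\rangle$ and their conjugates
by the powers of $z(k)$ form a bi-infinite sequence in $\Ax$.
We call them, and their axes, {\it marked} for $z(k)$.
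For $k=0$ they are the stabilizers of the lifts of $c$ crossed by $\tilde s$. Note that
\begin{equation}
\label{eq:add}
z(k+k')=w_1^{k'_1}\cdots w_d^{k'_d}\,z(k).
\end{equation}

\begin{lemma}
\label{lem:marked}
A member $a$ of $\Ax$ is marked for $z(k)$ if and only if $o(z(k),a)>10$,
and the axis of $z(k)$ passes along the marked axes in their order.
If $k_j\ne0$, then $o(z(k),\langle w_j\rangle)\ge n/2-8$.
\end{lemma}

\begin{proof}
Divide the axis of $z$ in $X_0$ into segments along the marked axes and
the shortest paths, called bridges, between consecutive marked axes.
When two consecutive marked axes meet, the bridge is a chosen point
common to them and to the axis of $z$.
Each segment has length between $13$ and $n/2+6$.
A $z(k)$-invariant path is obtained by changing the signed length of the $j$-th segment
by $\pm k_j$ and translating the bridges accordingly.
The new segments have length at least $13$, and at least $n/2-6$ if $k_j\ne0$.
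The new path can backtrack only at bridges which are points,
and there by less than one period. So the axis of $z(k)$ contains all of each segment
except for less than one period at each end.

An unmarked axis shares less than one period with each marked axis.
Hence it meets the axis of $z(k)$ within one period of a single bridge.
It shares at most $8$ periods with that bridge, because this is true for the bridges of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
The if part is clear. Suppose that $s$ and $s'$ are oriented so as to be
conjugate in $G(w;n)$. If they have finite order, then by Main Theorem \ref{thm:main}
they can be carried both to meridians or both to members of $\CC(w)$, and we are done.
So we may assume that they have infinite order and are as in Lemma \ref{lem:normal}.
Let $\Fam(s)$ be the set of conjugacy classes in $F$ of the elements $z(k)$
if $s$ is of type (II), and of $z$ alone if $s$ is of type (I).
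Define $z'$ and $\Fam(s')$ likewise.

We work in the basis of $X_0$, and call the cyclic permutations of $w^{\pm n}$ relators.
By (W2), pieces are shorter than one period, so the relators satisfy $C'(1/n)$.
A {\it flip} of a cyclic word replaces a subword $U$ longer than $n/2-2$ periods
by $U'$, where $UU'^{-1}$ is a relator.
Since $n/2-2>24$, no flip applies to a loop of type (I).
For type (II), the subword $U$ lies along a marked axis by Lemma \ref{lem:marked}.
So, by \eqref{eq:add}, $\Fam(s)$ is closed under simultaneous flips of disjoint subwords.
In particular, shortest cyclic words $u\in\Fam(s)$ and $u'\in\Fam(s')$
contain no more than half of any relator.

If $u\neq u'$, they bound a reduced annular diagram.
By \cite[Theorems V.5.3 and V.5.5]{LyndonSchupp}, there are two possibilities.
In the first, each region has four interior edges and the rest of its boundary
is an arc of $u$ or $u'$. This is excluded, since that arc would be longer than $n-4$ periods.
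In the second, each region has one arc on $u$, one arc on $u'$,
and at most two interior edges. Both arcs are then longer than $n/2-2$ periods.
Thus each of $u$ and $u'$ is obtained from the other by simultaneous flips.

If one of the loops, say $s'$, is of type (I), it follows that $u=u'$ is the class of $z'$.
All its overlaps are less than $24<n/2-8$. By Lemma \ref{lem:marked}, $u$ is then
also the class of $z$. So $s$ and $s'$ are homotopic in $V$.

Suppose that both loops are of type (II). Then $u'$ belongs to $\Fam(s)$ and to $\Fam(s')$,
and by Lemma \ref{lem:marked} the two descriptions give it the same sequence of marked axes.
By \eqref{eq:add}, we may therefore assume, after conjugation, that $z'=z(k)$ for some $k$,
with the same sequence of marked axes.
Let $s(k)$ be the closed curve in $\Sigma$ obtained from $s$ by going $k_j$ times around $c$
at the $j$-th crossing. The $z'$-invariant lifts of $s(k)$ and $s'$
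cross the same sequence of lifts of $c$. By Lemma \ref{lem:acyl}(3),
they also pass through the same sequence of faces.
Faces are simply connected, and no face is adjacent to both sides of a lift of $c$,
because $\Sigma-c$ has no annulus component. Hence $s'$ is homotopic to $s(k)$ in $\Sigma$.

Let $\epsilon_j=\pm1$ be such that $T_c$ inserts $w^{\epsilon_j}$ at the $j$-th crossing.
We show that $\epsilon_jk_j$ does not depend on $j$.
Make $c$, $s$ and $s'$ geodesic in a hyperbolic metric on $\Sigma$,
and fix a lift $\hat c$ of $c$ to $\mathbb{H}^2$.
Parametrize the two arcs of $\partial\mathbb{H}^2$ on either side of $\hat c$ by $\mathbb{R}$,
so that the generator of the stabilizer of $\hat c$ adds $1$.
Define the {\it twist} of a geodesic crossing $\hat c$ to be the difference
of the coordinates of its ends, with the sign which $T_c$ increases.
Since $s$ is simple, the twists of its lifts differ from each other by at most $1$,
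and the same is true of $s'$.
Every other lift of $c$ cuts off an interval of length less than $1$.
The ends of the $j$-th lift of $s'$ lie behind the same two neighboring lifts of $c$
as those of the $j$-th lift of $s$, except that one of the two is shifted by $k_j$ units.
So its twist differs by at most $2$ from $\epsilon_jk_j$ plus the twist of the $j$-th lift of $s$.
It follows that $|\epsilon_ik_i-\epsilon_jk_j|\le6$ for all $i$ and $j$.
These numbers are multiples of $n$, so they are all equal to a single multiple $rn$.
Therefore $s'$ is isotopic to $T_c^{rn}(s)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOPSY}
H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida,
{\it Classification of non-free Kleinian groups generated by two parabolic transformations},
Trans. Amer. Math. Soc. {\bf 374} (2021).

\bibitem{BT}
G. Baumslag and T. Taylor,
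{\it The centre of groups with one defining relator},
Math. Ann. {\bf 175} (1968).

\bibitem{CM}
R. D. Canary and D. McCullough,
{\it Homotopy equivalences of $3$-manifolds and deformation theory of Kleinian groups},
Mem. Amer. Math. Soc. {\bf 172} (2004).

\bibitem{CP}
M. Clay and A. Pettet,
{\it Relative twisting in Outer space}, arXiv:1107.3789.

\bibitem{Gordon}
C. McA. Gordon (ed.),
{\it Heegaard splittings of $3$-manifolds (Haifa 2005): Problems}, arXiv:0904.0242.

\bibitem{Johannson}
K. Johannson,
{\it Homotopy equivalences of $3$-manifolds with boundaries},
Lecture Notes in Math. {\bf 761}, Springer, 1979.

\bibitem{KS}
Y. Koda and M. Sakuma,
{\it Homotopy motions of surfaces in $3$-manifolds}, arXiv:2011.05766.

\bibitem{LS0}
D. Lee and M. Sakuma,
{\it Epimorphisms between $2$-bridge link groups: homotopically trivial simple loops
on $2$-bridge spheres}, Proc. London Math. Soc. {\bf 104} (2012).

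\bibitem{LS1}
D. Lee and M. Sakuma,
{\it Epimorphisms from $2$-bridge link groups onto Heckoid groups (I)},
Hiroshima Math. J. {\bf 43} (2013).

\bibitem{LS2}
D. Lee and M. Sakuma,
{\it Epimorphisms from $2$-bridge link groups onto Heckoid groups (II)},
Hiroshima Math. J. {\bf 43} (2013).

\bibitem{LS3}
D. Lee and M. Sakuma,
{\it Homotopically equivalent simple loops on $2$-bridge spheres in Heckoid orbifolds
for $2$-bridge links (I)}, arXiv:1402.6870.

\bibitem{LyndonSchupp}
R. C. Lyndon and P. E. Schupp,
{\it Combinatorial group theory}, Springer, 1977.

\bibitem{MS}
H. Masur and S. Schleimer,
{\it The geometry of the disk complex}, J. Amer. Math. Soc. {\bf 26} (2013).

\bibitem{Newman}
B. B. Newman,
{\it Some results on one-relator groups}, Bull. Amer. Math. Soc. {\bf 74} (1968).

\bibitem{OS}
K. Ohshika and M. Sakuma,
{\it Subgroups of mapping class groups related to Heegaard splittings
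and bridge decompositions}, arXiv:1308.0888.

\bibitem{ORS}
T. Ohtsuki, R. Riley and M. Sakuma,
{\it Epimorphisms between $2$-bridge link groups},
Geom. Topol. Monogr. {\bf 14} (2008).

\bibitem{Pride}
S. J. Pride,
{\it The isomorphism problem for two-generator one-relator groups with torsion is solvable},
Trans. Amer. Math. Soc. {\bf 227} (1977).

\bibitem{Riley}
R. Riley,
{\it Algebra for Heckoid groups}, Trans. Amer. Math. Soc. {\bf 334} (1992).

\bibitem{Stallings}
J. R. Stallings,
{\it Whitehead graphs on handlebodies},
in: Geometric group theory down under, de Gruyter, 1999.

\bibitem{Whitehead}
J. H. C. Whitehead,
{\it On certain sets of elements in a free group},
Proc. London Math. Soc. {\bf 41} (1936).

\bibitem{Zieschang}
H. Zieschang,
{\it On simple systems of paths on complete pretzels}, Mat. Sb. {\bf 66} (1965).

\end{thebibliography}

\end{document}
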